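\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonlinear generators modulo prime powers]
{Multidimensional distribution of short segments of nonlinear congruential generators modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a fixed prime and let $f$ be any non-affine rational function. We show that the generator $u_{n+1}=f(u_n)$ modulo $p^t$, if its period is unbounded, is uniformly distributed in every fixed dimension on all segments of length $N$ with $t^{-2/3}\log N\to\infty$. For a class that contains the inversive and the full-period quadratic generators, we also find the exact range of the dimension: the exponential sums with $m$ consecutive terms cancel uniformly if and only if $m=o(t)$. The main new tool bounds the $p$-adic valuation of a linear form in $m$ iterates of $f$ by $O(m)$, although the degree of such a form can be exponential in $m$.
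\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on nonlinear generators}

Fix a prime $p$. Let $f=A/B$, where $A,B\in\Z_p[x]$ have no common root, let $u_0\in\Z_p$, and put
$$
u_{n+1}=f(u_n),\qquad n=0,1,\ldots.
$$
We call $(f,u_0)$ a \emph{nonlinear generator} if
\begin{itemize}
\item[(G1)] $B(u_n)\not\equiv0\pmod p$ for all $n$;
\item[(G2)] $f$ is not a polynomial of degree at most one;
\item[(G3)] the eventual period of $(u_n)$ modulo $p^t$ is unbounded as $t\to\infty$.
\end{itemize}
Condition (G1) makes the recurrence meaningful modulo $p^t$. The other two conditions are necessary for our bounds. Without (G2) the pairs $(u_n,u_{n+1})$ satisfy a linear relation, and without (G3) the sequence ends in a cycle of bounded length. After dropping fewer than $p$ terms, we may and do assume that $(u_n)$ is purely periodic modulo $p$, with period $T_0\le p$.

We call the generator \emph{connected} if at least one of the following holds:
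\begin{itemize}
\item[(C1)] $u_1\equiv u_0\pmod p$;
\item[(C2)] the reduction of $A/B$ modulo $p$, in lowest terms, has degree one.
\end{itemize}
Lemma~\ref{lem:domain} explains the name. Condition (C2) covers the inversive generators, for which $f$ is a M\"obius transformation, and the quadratic generators of full period. Condition (C1) covers every generator on the odd residues modulo $2^t$, such as $x\mapsto a/x+b+cx$ from~\cite{KWY}. Every nonlinear generator satisfies (C1) once we keep only every $T_0$-th term.

\subsection{Motivation}

The usual way to estimate exponential sums along an orbit leads to complete sums with iterates of $f$, whose degrees grow exponentially when $\deg f\ge2$. For this reason the known bounds for general polynomial generators modulo $q$ save at most a power of $\log q$, and they require segments of length $q^{1-o(1)}$. See~\cite{NS1,NW2} for prime moduli and~\cite{EW} for residue rings. Modulo prime powers, power savings are known for particular maps on the full period or on long parts of it, for instance for quadratic generators~\cite{EHN} and inversive generators~\cite{NS2,NW1}.

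Much shorter segments have been reached when $u_n$ has a closed formula. Korobov~\cite{Kor} treated $ag^n$ modulo $p^t$ in the range
\begin{equation}\label{eq:range}
t^{-2/3}\log N\to\infty.
\end{equation}
M\'erai and Shparlinski obtained this range for the inversive generator $a/(g^n-b)+c$ in dimension one~\cite{MS1}, and then for linear recurrences~\cite{MS2}. In~\cite[Section~4]{MS1} they raise the problem of the multidimensional distribution of the inversive generator. The difficulty they identify is to control the divisibility of the coefficients of certain polynomials.

We solve this problem for all nonlinear generators at once. In place of a closed formula we use the periodic points of $f$ in $\C_p$. For connected generators the resulting estimate is not affected by the growth of the degrees.

\subsection{Our results}

Write $\e(z)=\exp(2\pi iz)$. For $u\in\Z_p$ we read $u/p^t$ as a point of $[0,1)$ by reducing $u$ modulo $p^t$. For $\vh=(h_0,\ldots,h_{m-1})\in\Z^m$ put
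$$
S_{\vh}(L,N)=\sum_{n=L}^{L+N-1}\e\left(\frac{h_0u_n+\ldots+h_{m-1}u_{n+m-1}}{p^t}\right).
$$
We call $\vh$ \emph{primitive} if $\vh\not\equiv\mathbf 0\pmod p$. Let $D_m(L,N)$ be the discrepancy of the points
$$
(u_n/p^t,\ldots,u_{n+m-1}/p^t),\qquad L\le n<L+N.
$$
This is the supremum, over boxes in $[0,1)^m$, of the absolute difference between the proportion of the points in the box and its volume. Throughout,
$$
L\ge0,\qquad 1\le N\le p^t,\qquad \Lambda=\frac{(\log N)^3}{t^2}.
$$

\begin{theorem}\label{thm:all}
For every nonlinear generator and every $m\ge1$ there are $c,\eta>0$ such that, for all $t,L,N$ and all primitive $\vh\in\Z^m$,
$$
|S_{\vh}(L,N)|\le cNe^{-\eta\Lambda}
\qquad\text{and}\qquad
D_m(L,N)\le ce^{-\eta\Lambda}.
$$
\end{theorem}

These bounds are nontrivial in the range~\eqref{eq:range}. They save a power of $N$ when $N\ge p^{\eps t}$ with a fixed $\eps>0$. In the next two theorems the constants do not depend on the dimension.

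\begin{theorem}\label{thm:dim}
For every connected generator there are $c,\eta>0$ such that, for all $m,t,L,N$ and all primitive $\vh\in\Z^m$,
$$
|S_{\vh}(L,N)|\le cN\left(e^{-\eta\Lambda}+e^{-\eta t/m}\right).
$$
Conversely, if $m\ge c\sqrt t$, then for all $L,N$ some primitive $\vh\in\Z^m$ satisfies
$$
|S_{\vh}(L,N)|\ge c^{-1}Ne^{-ct/m}.
$$
\end{theorem}

Thus, in the range~\eqref{eq:range}, we have $S_{\vh}(L,N)=o(N)$ uniformly over primitive $\vh$ exactly when $m=o(t)$.

\begin{theorem}\label{thm:discr}
For every connected generator there are $c,\eta>0$ such that, for all $m,t,L,N$,
\begin{align}
D_m(L,N)&\le (ct)^m\left(e^{-\eta\Lambda}+e^{-\eta t/m}\right),\label{eq:D1}\\
D_m(L,N)&\le c\exp\left(-\eta\,\frac{\min\{\Lambda,\sqrt t\}}{\log(2mt)}\right).\label{eq:D2}
\end{align}
\end{theorem}

For example, if $0<\eps\le1/6$ and $N\ge\exp(t^{2/3+\eps})$, the discrepancy tends to zero in all dimensions $m\le\exp(t^{\eps})$.

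In practice the coefficients of $f$ are chosen together with $t$, so uniformity matters. We show in Section~\ref{sec:unif} that the constants in all three theorems are locally uniform in $(A,B,u_0)$ when the degrees are bounded.

The passage from $p$-adic power series to exponential sums follows Korobov's method as used in~\cite{MS1,MS2}. Analytic interpolation of orbits is also well known, see~\cite{Bell,Poo,RL}. The new ingredients are Lemmas~\ref{lem:key} and~\ref{lem:zero}.

\section{Preparation}

\subsection{Notation}

We use $U\ll V$ and $U=O(V)$ in the usual sense. Implied constants, and positive constants $C$ and $\eta$ which may change from line to line, depend only on $p$ and on the data declared to be fixed.

The valuation $v$ and the absolute value $|\cdot|_p=p^{-v(\cdot)}$ of $\C_p$ are normalised by $v(p)=1$. All radii lie in $p^{\Q}$. The symbol $f^n$ denotes the $n$-th iterate of $f$, and $\Delta\varphi(z)=\varphi(z+1)-\varphi(z)$.

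\subsection{Double exponential sums}

The next bound combines Korobov's inequality~\cite[Lemma~3]{Kor} with Ford's explicit mean value theorem~\cite[Theorem~3]{Ford}, both in the form recorded in~\cite[Section~2]{MS1}.

\begin{lemma}\label{lem:KF}
For every integer $k\ge129$ there is an integer $r\in[2k^2,4k^2]$ with the following property. If $\alpha_1,\ldots,\alpha_k$ are reduced fractions with denominators $q_\ell\le Q$ and $M\ge1$ is an integer, then
\begin{multline*}
\Biggl|\sum_{x,y=1}^M\e\Biggl(\sum_{\ell=1}^k\alpha_\ell x^\ell y^\ell\Biggr)\Biggr|^{2r^2}
\le(64r^2\log(3Q))^{k/2}k^{3k^3}M^{4r^2-0.499k^2}\\
\times\prod_{\ell=1}^k\min\left\{M^\ell,\sqrt{q_\ell}+\frac{M^\ell}{\sqrt{q_\ell}}\right\}.
\end{multline*}
\end{lemma}

\subsection{Exponential sums with $p$-adic power series}

Let $\cR$ be the ring of series $\varphi=\sum c_jz^j\in\Z_p[[z]]$ with $v(c_j)\ge j$ for all $j$. Put $v(\varphi)=\min_jv(c_j)$. This valuation is additive on products, and $p^{-v(\varphi)}$ is the supremum of $|\varphi|_p$ on the closed unit disc of $\C_p$.

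\begin{lemma}\label{lem:sublevel}
Let $\Psi\in\cR$ satisfy $v(\Psi)\le V$, where $V\ge1$, and let $Y>0$. Among any $N$ consecutive integers $z$, at most $O(V+Np^{-Y/(2V)})$ satisfy $v(\Psi(z))\ge V+Y$.
\end{lemma}

\begin{proof}
By Weierstrass preparation,
$$
v(\Psi(z))=v(\Psi)+\sum_{i=1}^{d}v(z-\alpha_i),\qquad |\alpha_i|_p\le1,
$$
where $d$ is the last index of a coefficient of valuation $v(\Psi)$. Hence $d\le V$, and we may assume $d\ge1$.

Let $J=\lceil\log_pN\rceil$. For each $i$, at most one of our integers has $v(z-\alpha_i)\ge J$. We discard these. For $0\le j<J$, at most $2Np^{-j}$ of our integers have $v(z-\alpha_i)\ge j$. So over the remaining $z$ we have $\sum_zp^{v(z-\alpha_i)/2}\ll N$ for each $i$. The inequality of arithmetic and geometric means now gives
$$
\sum_zp^{(v(\Psi(z))-v(\Psi))/(2d)}\ll N,
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:series}
Fix $K\ge1$. Let $w\ge1$, and let $\varphi\in\cR$ satisfy
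\begin{equation}\label{eq:hyp}
v(\Delta^\ell\varphi)\le K(w+\ell),\qquad\ell=1,2,\ldots.
\end{equation}
Then, for any set $I$ of $N\le p^t$ consecutive integers,
$$
\sum_{z\in I}\e(\varphi(z)/p^t)\ll N\left(e^{-\eta\Lambda}+e^{-\eta t/w}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ and $t/w$ exceed a large constant. Then $t\le(\log N)^{3/2}$, and $N$ is large because $\Lambda\ll\log N$. Put
$$
s=\left\lfloor\frac{\log N}{200\log p}\right\rfloor,\qquad M=p^s,\qquad k=\lceil t/s\rceil\ge200.
$$

Write $\varphi=\sum c_jz^j$ and $\varphi_\ell=\varphi^{(\ell)}/\ell!\in\cR$. The operator $\Delta^\ell$ annihilates polynomials of degree less than $\ell$ and does not decrease $v$. So~\eqref{eq:hyp} provides an index $j\ge\ell$ with $j\le v(c_j)\le K(w+\ell)$. The series $\varphi_\ell$ has the coefficient $\binom j\ell c_j$, and $v\bigl(\binom j\ell\bigr)\le j$. Therefore $v(\varphi_\ell)\le2K(w+\ell)$.

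Apply Lemma~\ref{lem:sublevel} to $\Psi=\varphi_1\cdots\varphi_k$, with $V=2Kk(w+k)$ and $Y=kt/100$. Since $w/t$ and $k/t$ are small, $V\le Y\le t^2$. Hence
\begin{equation}\label{eq:good}
\sum_{\ell=1}^kv(\varphi_\ell(z))\le kt/50\le0.02k^2s
\end{equation}
for all $z\in I$, apart from
$$
O\left(t^2+Np^{-t/(400K(w+k))}\right)\ll N^{1-\eta}+Ne^{-\eta t/w}
$$
exceptions.

Shifting $z$ by $Mxy$ and averaging over $1\le x,y\le M$, we get
$$
\sum_{z\in I}\e(\varphi(z)/p^t)=\frac1{M^2}\sum_{z\in I}\Sigma_z+O(M^3),
$$
where $\Sigma_z=\sum_{x,y=1}^M\e(\varphi(z+Mxy)/p^t)$. It remains to bound $\Sigma_z$ under~\eqref{eq:good}.

By Taylor's formula, $\Sigma_z$ is, up to a factor of modulus one, a sum as in Lemma~\ref{lem:KF} with
$$
q_\ell=p^{\max\{0,\,t-\ell s-v(\varphi_\ell(z))\}}.
$$
For $k/2\le\ell<k$ we have $M^{k-1-\ell}p^{-v(\varphi_\ell(z))}\le q_\ell\le M^\ell$. The sum of $k-1-\ell$ over this range is at least $(k-1)(k-3)/8\ge0.12k^2$. By~\eqref{eq:good}, the product of these $q_\ell$ is thus at least $M^{0.1k^2}$. Consequently the product in Lemma~\ref{lem:KF} is at most $2^kM^{k(k+1)/2-0.05k^2}$, and
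$$
|\Sigma_z|^{2r^2}\le\left(256r^2\log(3p^t)\right)^{k/2}k^{3k^3}M^{4r^2-0.04k^2}.
$$
Using $8k^4\le2r^2\le32k^4$ and $t\le ks$, we obtain
$$
\Sigma_z\ll s^{1/k^2}M^{2-1/(800k^2)}\ll M^{2-1/(1600k^2)}\ll M^2e^{-\eta\Lambda}.
$$
This completes the proof.
\end{proof}

\subsection{Analytic functions on affinoids}

For the standard facts in this section we refer to~\cite[Chapter~2]{FvdP} and~\cite{BR}. By an \emph{affinoid} we mean a closed disc with finitely many disjoint open discs removed:
$$
X=\{x\in\C_p:\ |x-a_0|_p\le r_0,\ \ |x-a_i|_p\ge r_i\ \ (1\le i\le\nu)\}.
$$
Put $r(X)=\min_{0\le i\le\nu}r_i$. Let $\cO(X)$ be the algebra of uniform limits of rational functions without poles in $X$, with the supremum norm $\|\cdot\|_X$. We write $v_X(\psi)=-\log_p\|\psi\|_X$. A nonzero $\psi\in\cO(X)$ has finitely many zeros.

Every open disc of radius $r(X)$ with centre in $X$ lies in $X$, so
\begin{equation}\label{eq:Cauchy}
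\|\psi^{(n)}/n!\|_X\le r(X)^{-n}\|\psi\|_X.
\end{equation}
For $a,b\in X$ put $\psi[a,b]=(\psi(a)-\psi(b))/(a-b)$, with $\psi[a,a]=\psi'(a)$. Considering the cases $|a-b|_p\ge r(X)$ and $|a-b|_p<r(X)$ separately, we get
\begin{equation}\label{eq:dd}
|\psi[a,b]|_p\le\|\psi\|_X/r(X).
\end{equation}

The next lemma is a version of the familiar construction of the iterative logarithm, compare~\cite[Section~3.2]{RL} and~\cite{Poo}.

\begin{lemma}\label{lem:flow}
Let $F\in\cO(X)$ satisfy $\|F-x\|_X\le p^{-1}r(X)$. Then $F(X)\subseteq X$ and $F^{n!}\to x$ uniformly on $X$.

If moreover $\|F-x\|_X\le p^{-2}r(X)$, then the operator $\tau\psi=\psi\circ F$ equals $\exp\partial$, where $\|\partial\|\le p^{-2}$ and
$$
\partial\psi=\xi\psi'\qquad\text{for some }\xi\in(F-x)\cO(X).
$$
\end{lemma}

\begin{proof}
The inclusion is clear. By Taylor's formula and~\eqref{eq:Cauchy}, the operator $\tau-1$ has norm at most $\|F-x\|_X/r(X)$, and its values lie in $(F-x)\cO(X)$. The binomial theorem gives $\|\tau^{p^j}-1\|\le p^{-j-1}$, so $F^{n!}\to x$.

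In the second case let $\partial=\log\tau$. The identity
$$
e^{z\partial}(\psi_1\psi_2)=(e^{z\partial}\psi_1)(e^{z\partial}\psi_2)
$$
holds for all positive integers $z$, hence identically in $z$. So $\partial$ is a continuous derivation, and $\partial\psi=\xi\psi'$ with $\xi=\partial x$. Finally, $\xi$ lies in the image of $\tau-1$.
\end{proof}

A \emph{wide open set} is an open disc with finitely many disjoint closed discs removed:
$$
\Omega=\{x\in\C_p:\ |x-a_0|_p<R_0,\ \ |x-a_i|_p>R_i\ \ (1\le i\le\nu)\}.
$$
It is exhausted by the affinoids $W_\sigma$ with radii $r_0=R_0p^{-\sigma}$ and $r_i=R_ip^{\sigma}$. Here $\sigma>0$ is rational. We always take it so small that the closed discs $|x-a_i|_p\le r_i$, $i\ge1$, are disjoint and lie in $|x-a_0|_p<r_0$. The \emph{boundary circles} $|x-a_i|_p=r_i$, $0\le i\le\nu$, then lie in $W_\sigma$.

By the Mittag-Leffler decomposition, $\psi\in\cO(W_\sigma)$ is the sum of a constant, the positive part of its Laurent series on the outer circle, and the negative parts of its Laurent series on the inner circles. This has the following consequence.
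\begin{itemize}
\item[(ML)] If on each boundary circle $\psi$ is within $\kappa$ of some constant, then $\psi$ is within $\kappa$ of a single constant on all of $W_\sigma$.
\end{itemize}

We also need a form of the three circles theorem.

\begin{lemma}\label{lem:three}
Let $0<\sigma'<\sigma$ and let $\cB\subseteq W_\sigma$ be a closed disc. There is $C$ such that $v_{\cB}(H)\le Cv_{W_\sigma}(H)$ for all $H\in\cO(W_{\sigma'})$ with $\|H\|_{W_{\sigma'}}\le1$.
\end{lemma}

\begin{proof}
Assume $H\ne0$. In the Berkovich line, let $\Gamma$ be the finite tree whose leaves are the boundary points of $W_{\sigma'}$ and the point of one smaller disc inside $\cB$. The boundary points of $W_\sigma$ and the point of $\cB$ lie on $\Gamma$ and are not leaves. We include them among the vertices.

The function $g=-\log_p|H|_p$ is nonnegative on $\Gamma$. Every direction that leaves $\Gamma$ at a point other than a leaf is a disc on which $H$ is analytic. Hence $g$ is concave on the edges, and at each inner vertex its outgoing slopes along $\Gamma$ have sum at most zero.

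At an inner vertex $y$, concavity and nonnegativity show that the outgoing slope along an edge of length $l$ is at least $-g(y)/l$. So each outgoing slope at $y$ is at most $O(g(y))$, and $g(y')\ll g(y)$ for every neighbour $y'$ of $y$. The values of $g$ at all inner vertices are therefore comparable. By the maximum principle, $v_{W_\sigma}(H)$ is one of these values, and $v_{\cB}(H)$ is another.
\end{proof}

\subsection{Polynomials in the composition operator}

Fix $W=W_\sigma$ and $W'=W_{\sigma-\delta}$, where $0<\delta<\sigma$ and $W_{\sigma+\delta}$ is also defined. Let $r_i$ be the radii of $W$. Let $F$, $\tau$, $\partial$ and $\xi$ be as in the second part of Lemma~\ref{lem:flow}, with $X=W'$. We make two assumptions:
\begin{itemize}
\item $\xi$ has no zeros on the annuli $p^{-\delta}r_i\le|x-a_i|_p\le p^\delta r_i$, $0\le i\le\nu$;
\item $a,b\in W$ and $(x-a)(x-b)$ divides $F-x$, where $a=b$ is allowed.
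\end{itemize}

The following bound is uniform in the degree of $P$. Its proof shows that the two fixed points keep a given function away from the image of $\partial-\omega$, in the spirit of the index theory of $p$-adic differential operators~\cite{Rob}.

\begin{lemma}\label{lem:key}
Let $0<\gamma<1$. For every sufficiently small $\eps_0>0$ there is a radius $\eps\in[\eps_0/p,\eps_0]$, independent of $a$ and $b$, such that
$$
\|P(\tau)\phi\|_{W'}\ge\gamma\,r(W)\sup_{|\omega|_p=\eps}|P(\exp\omega)|_p
$$
for all $P\in\C_p[X]$ and all $\phi\in\cO(W')$ with $\|\phi\|_{W'}\le1/\gamma$ and $|\phi[a,b]|_p\ge\gamma$. How small $\eps_0$ must be depends only on $\gamma$, $W$, $W'$ and an upper bound for $|1/\xi|_p$ on the annuli.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to $|\cdot|_p$. On the $i$-th annulus put $y=x-a_i$ and write
$$
1/\xi=\lambda_i/y+g_i'(y),
$$
where $g_i$ is obtained by termwise integration. Since $|1/n|_p\le|n|$, the Laurent series $g_i$ converges and is $O(1)$ on the thinner annulus with $\delta/2$ in place of $\delta$.

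Choose $\eps\in[\eps_0/p,\eps_0]$ so that no number $\eps|\lambda_i|_p$ lies in $p^{\Z}$, and let $|\omega|_p=\eps$. Then
\begin{equation}\label{eq:nonres}
|n-\omega\lambda_i|_p\ge|n|_p\ge1/|n|,\qquad n\in\Z\setminus\{0\}.
\end{equation}
We claim that every $\chi=(\partial-\omega)\psi$ with $\psi\in\cO(W')$ satisfies
\begin{equation}\label{eq:claim}
|\chi[a,b]|_p\le C\eps\|\chi\|_{W'}.
\end{equation}

To prove this, normalise $\|\chi\|_{W'}=1$ and put $M=\|\psi\|_W$. On the thinner annulus the function $E_i=\exp(\omega g_i)$ is analytic and equals $1+O(\eps)$. Write $\psi=E_i\sum_n\alpha_ny^n$ there. The equation $\xi\psi'-\omega\psi=\chi$ becomes
$$
\sum_{n\in\Z}(n-\omega\lambda_i)\alpha_ny^n=\frac{y\chi}{E_i\xi}=O(1).
$$
By Cauchy's inequalities and~\eqref{eq:nonres}, for $n\neq0$ we get
$$
|\alpha_n|_p\,r_i^n\le C|n|p^{-\delta|n|/2}\ll1.
$$
So $\psi=\alpha_0+O(\max\{1,\eps M\})$ on the $i$-th boundary circle of $W$. By (ML),
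\begin{equation}\label{eq:osc}
\|\psi-\psi(a)\|_W\le C\max\{1,\eps M\}.
\end{equation}

Since $\xi(a)=0$, we have $\omega\psi(a)=-\chi(a)$, and so $|\psi(a)|_p\le1/\eps$. Therefore $M\le\max\{1/\eps,C,C\eps M\}$. If $C\eps<1$, this forces $M\le1/\eps$, and~\eqref{eq:osc} becomes $\|\psi-\psi(a)\|_W\le C$. As $(x-a)(x-b)$ divides $\xi$, we have $(\xi\psi')[a,b]=0$. Thus $\chi[a,b]=-\omega\psi[a,b]$, and~\eqref{eq:claim} follows from~\eqref{eq:dd}.

Now suppose that $P(\exp\omega)\ne0$, and put $\phi_1=P(\tau)\phi/P(\exp\omega)$. The operator $P(\tau)-P(\exp\omega)$ is divisible by
$$
\tau-\exp\omega=(\exp\omega)\left(\exp(\partial-\omega)-1\right),
$$
and hence by $\partial-\omega$. So~\eqref{eq:claim} applies to $\chi=\phi_1-\phi$. If $\|\phi_1\|_{W'}<\gamma r(W)$, then $|\phi_1[a,b]|_p<\gamma$ by~\eqref{eq:dd}, and
$$
\gamma\le|\chi[a,b]|_p\le C\eps\max\{\gamma r(W),1/\gamma\}.
$$
This is impossible for small $\eps_0$. Hence $\|\phi_1\|_{W'}\ge\gamma r(W)$.
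\end{proof}

\subsection{The domain of quasi-periodicity}

Let $\cE(f)$ be the set of points of $\PP^1(\C_p)$ near which some sequence of iterates $f^{n_j}$, $n_j\to\infty$, tends uniformly to the identity. In the next definition and lemma, M\"obius images of affinoids also count as affinoids. The \emph{component} of a point of $\cE(f)$ is the union of the affinoids in $\cE(f)$ that contain it. We use the following results of Rivera-Letelier~\cite[Section~3.2, Th\'eor\`eme~3 and Section~5]{RL}.

\begin{lemma}\label{lem:RL}
Let $f\in\C_p(x)$ have degree at least two, and let $U$ be a component of $\cE(f)$. Then $U$ is the complement in $\PP^1(\C_p)$ of finitely many closed discs, and it contains infinitely many indifferent periodic points. Moreover, $f^{n!}$ tends to the identity uniformly, in the spherical metric, on every affinoid in $U$.
\end{lemma}

For a nonlinear generator put $\cB_n=\{x\in\C_p:|x-u_n|_p\le1/p\}$. Then $\cB_{n+T_0}=\cB_n$, and $f(\cB_n)\subseteq\cB_{n+1}$ by (G1).

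\begin{lemma}\label{lem:domain}
Let $(f,u_0)$ be a nonlinear generator, and let $j\ge0$ and $k\ge2$ be integers. There is a wide open set $\Omega$ such that
\begin{enumerate}
\item $\Omega$ contains $\cB_j$, and it contains all $\cB_n$ if the generator is connected;
\item no iterate of $f$ has a pole in $\Omega$, and $f^{n!}\to x$ uniformly on each $W_\sigma$;
\item $\Omega$ contains $k$ distinct periodic points if $\deg f\ge2$, and both zeros of $f-x$, counted with multiplicity, if $\deg f=1$.
\end{enumerate}
Also, every nonlinear generator with $\deg f=1$ is connected.
\end{lemma}

\begin{proof}
In the coordinate $y=(x-u_j)/p$ on $\cB_j$, the map $f^{T_0}$ is congruent modulo $p$ to an affine map with slope $(f^{T_0})'(u_j)$. If $p$ divided this slope, then $f^{T_0}$ would be a contraction of $\cB_j$, contrary to (G3). So the slope is a unit. For $\deg f=1$ this gives (C2). In general it shows that an iterate of $f^{T_0}$ is congruent to $y$ modulo $p$. By Lemma~\ref{lem:flow}, $f^{n!}\to x$ uniformly on $\cB_j$.

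If $\deg f\ge2$, let $U$ be the component of $\cE(f)$ containing $\cB_j$. If $\deg f=1$, then $f^{n!}$ tends to the identity in $\mathrm{PGL}_2(\C_p)$, and we put $U=\PP^1(\C_p)$. In this case the fixed points of $f$ are indifferent, and they are finite by (G2).

We check that $U$ contains all $\cB_n$ in the connected case. Under (C1) these discs coincide. Under (C2), let $Z$ be the union of the orbits of $\infty$ and of the roots of $B$ modulo $p$ under the reduction of $f$. This reduction has finite order, so $Z$ is finite. The points whose reduction is not in $Z$ form an affinoid $X$ with $r(X)=1$, and $X$ contains every $\cB_n$ by (G1). On $X$ the map $f$ is congruent modulo $p$ to an element of $\mathrm{PGL}_2(\Z_p)$ preserving $X$. So an iterate of $f$ is congruent to $x$, and $X\subseteq U$ by Lemma~\ref{lem:flow}.

It remains to remove the poles. If no point of $U$ is sent to $\infty$ by any $f^n$, $n\ge0$, put $\cK=\emptyset$. Otherwise choose such a point $x_*$, and let $\cK$ be the closure of its forward orbit. Apply Lemma~\ref{lem:flow} to a large iterate of $f$ on a disc around $x_*$, in a suitable coordinate. It shows that the orbit of $x_*$ lies in finitely many continuous images of $\Z_p$, so $\cK$ is compact. Every $x\in U$ is the limit of $f^{n!}(x)$, so $\cK$ contains all points of $U$ that are ever sent to $\infty$.

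For the same reason, a closed forward invariant set that meets the orbit of $x_*$ must contain $x_*$. The set $\bigcup\cB_n$ is open, closed and forward invariant, and it does not contain $x_*$. Hence it is disjoint from $\cK$. An indifferent cycle has arbitrarily small closed forward invariant neighbourhoods, so it meets $\cK$ only if it contains $x_*$, and then it contains $\infty$. We can thus choose the points required in (3) inside $U\setminus\cK$.

Cover $\cK$ by finitely many small closed discs which avoid these points and all $\cB_n$. Removing these discs from $U$ gives the desired set $\Omega$.
\end{proof}

\subsection{Linear forms in iterates}

For integers $0\le d_0<\ldots<d_{m-1}$ put
$$
w=m+\max_i\sum_{i'\ne i}v(d_i-d_{i'}).
$$
If $d_i=i$, the inner sum is $v(i!\,(m-1-i)!)$, so $w\le2m$.

\begin{lemma}\label{lem:zero}
Fix a nonlinear generator. Assume either that
\begin{enumerate}
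\item $m$ is fixed and $d_i=i$; or that
\item the generator is connected, while $m$ and the $d_i$ are arbitrary.
\end{enumerate}
There are integers $T,K\ge1$, depending only on the fixed data, with the following property. For $0\le j<T$ and $\vh\in\Z_p^m$ there is $\varphi_j\in\cR$, linear in $\vh$, with
$$
\varphi_j(z)=\sum_{i=0}^{m-1}h_iu_{j+Tz+d_i},\qquad z=0,1,\ldots.
$$
If $\vh$ is primitive, then $v(\Delta^\ell\varphi_j)\le K(w+\ell)$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
In case (1) we may assume that $d=\deg f\ge2$, as otherwise case (2) applies.

\emph{Choice of the affinoids.}
In case (2) take one set $\Omega$ from Lemma~\ref{lem:domain}, with $k=2$. In case (1) take one such set for each of the discs $\cB_0,\ldots,\cB_{T_0-1}$, with $k=d^m+1$. We then carry out the construction below in each of these sets with a common $T$.

Choose $\sigma_0$ so that $W_{\sigma_0}$ contains the discs and points listed in Lemma~\ref{lem:domain}, and put $W^*=W_{\sigma_0/2}$. Let $T$ be a large factorial and let $F=f^T$. Then $F$ fixes the chosen periodic points, and the second part of Lemma~\ref{lem:flow} applies on all $\cB_n$ and on all $W_\sigma$ with $\sigma_0/2\le\sigma\le\sigma_0$. Since $F(W^*)\subseteq W^*$, we have
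\begin{equation}\label{eq:bounded}
\sup_{n\ge0}\|f^n\|_{W^*}=\max_{0\le n<T}\|f^n\|_{W^*}\ll1.
\end{equation}
By (G3) we have $F\ne x$, so $\xi$ has finitely many zeros in $W^*$. We can therefore choose $\sigma_0/2<\sigma-\delta<\sigma+\delta<\sigma_0$ so that Lemma~\ref{lem:key} applies to $W=W_\sigma$ and $W'=W_{\sigma-\delta}$.

\emph{Interpolation.}
Put
$$
G=\sum_ih_if^{d_i},\qquad
\varphi_j(z)=\sum_{n\ge0}\frac{(\partial^nG)(u_j)}{n!}z^n.
$$
At an integer $z\ge0$ this series equals $(\tau^zG)(u_j)$, as required. Its coefficients lie in $\Q_p$. Since $\|G\|_{\cB_j}\le1$, the $n$-th coefficient has valuation at least $2n-v(n!)\ge n$. So $\varphi_j\in\cR$.

Let $\Phi_j$ be the same series with $x$ in place of $G$, and put $H=(\tau-1)^\ell G$. The series $\Phi_j$ maps the closed unit disc onto a disc inside $\cB_j$ that contains $u_j$ and $u_{j+T}$. These two points are distinct by (G3), so the image contains the disc
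$$
\cB_j^*=\{x:\ |x-u_j|_p\le|u_{j+T}-u_j|_p\}
$$
of positive radius. Also $\Delta^\ell\varphi_j=H\circ\Phi_j$, because both sides agree at the positive integers. By~\eqref{eq:bounded} and Lemma~\ref{lem:three},
$$
v(\Delta^\ell\varphi_j)\le v_{\cB_j^*}(H)\le Cv_{W'}(H)+O(1).
$$
It is now enough to show, for primitive $\vh$, that
\begin{equation}\label{eq:goal}
v_{W'}(H)\le C(w+\ell).
\end{equation}

\emph{Case (1).}
The degree of a sum of rational functions is at most the sum of their degrees, and $\deg f^i=d^i>1+d+\ldots+d^{i-1}$. Hence $G$ is nonconstant and $\deg G<d^m$. So $G$ is not constant on the chosen periodic points $b_1,\ldots,b_k$.

The primitive vectors form a compact subset of $\Z_p^m$. Thus there is $\gamma>0$ such that $\max_{i\ge2}|G[b_1,b_i]|_p\ge\gamma$ and $\|G\|_{W'}\le1/\gamma$ for all of them. Lemma~\ref{lem:key} with $\phi=G$ and $P=(X-1)^\ell$ gives $\|H\|_{W'}\gg\eps^\ell$, which proves~\eqref{eq:goal}.

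\emph{Case (2).}
Put $\mu(X)=\sum_ih_iX^{d_i}$, and define polynomials $Q$ and $\sum_n\beta_nX^n$ by
$$
Q(X^T)=\prod_{\zeta^T=1}\mu(\zeta X)=\mu(X)\sum_n\beta_nX^n.
$$
Then $|\beta_n|_p\le1$, and we have the identity of rational functions
$$
\widetilde H:=(\tau-1)^\ell Q(\tau)x=\sum_n\beta_n\,H\circ f^n.
$$
As the generator is connected, $f^n(\cB_0)\subseteq\cB_n\subseteq W'$ for every $n$. Hence $\|\widetilde H\|_{\cB_0}\le\|H\|_{W'}$. Using~\eqref{eq:bounded} and Lemma~\ref{lem:three} again, we get
\begin{equation}\label{eq:transfer}
v_{W'}(H)\le v_{\cB_0}(\widetilde H)\le Cv_{W'}(\widetilde H)+O(1).
\end{equation}

Let $a,b$ be the two points from part (3) of Lemma~\ref{lem:domain}. Then $(x-a)(x-b)$ divides $F-x$, and $x[a,b]=1$. Lemma~\ref{lem:key} with $\phi=x$ gives
\begin{equation}\label{eq:Htilde}
\|\widetilde H\|_{W'}\gg\eps^\ell\sup_{|\omega|_p=\eps}|Q(\exp\omega)|_p,
\end{equation}
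where $\eps$ is fixed and so small that $\eps_1=\eps/|T|_p<p^{-2}$. As $\omega$ runs over the circle $|\omega|_p=\eps$, the point $y=\exp(\omega/T)-1$ runs over the circle $|y|_p=\eps_1$. We have $Q(\exp\omega)=\prod_\zeta\mu(\zeta(1+y))$, where
$$
\mu(\zeta(1+y))=\sum_{n\ge0}\gamma_ny^n,\qquad
\gamma_n=\sum_ih_i\zeta^{d_i}\binom{d_i}{n}.
$$

Choose $i$ with $|h_i|_p=1$. The polynomial $\prod_{i'\ne i}(X-d_{i'})$ is an integer combination of the $\binom Xn$ with $n<m$. Therefore
$$
h_i\zeta^{d_i}\prod_{i'\ne i}(d_i-d_{i'})
$$
is an integer combination of $\gamma_0,\ldots,\gamma_{m-1}$, and $v(\gamma_n)\le w-m$ for some $n<m$. So the supremum of $|\mu(\zeta(1+y))|_p$ on $|y|_p=\eps_1$ is at least $p^{m-w}\eps_1^m\ge\eps_1^w$.

The supremum norm on a circle is multiplicative on polynomials. Hence the supremum in~\eqref{eq:Htilde} is at least $\eps_1^{Tw}$. Together with~\eqref{eq:transfer}, this proves~\eqref{eq:goal}.
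\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:all}}

We argue in both cases of Lemma~\ref{lem:zero} at once. Split the range of $n$ into the progressions $n=j+Tz$, $0\le j<T$, and apply Lemma~\ref{lem:series} to each $\varphi_j$. Each progression has $N/T+O(1)$ terms. For primitive $\vh$ we obtain
\begin{equation}\label{eq:main}
\sum_{n=L}^{L+N-1}\e\Biggl(\frac1{p^t}\sum_{i=0}^{m-1}h_iu_{n+d_i}\Biggr)
\ll N\left(e^{-\eta\Lambda}+e^{-\eta t/w}\right).
\end{equation}
In case (1) we have $w\ll1$. Since $\Lambda\ll t$, this proves the first bound of the theorem.

With a smaller $\eta$, the bound~\eqref{eq:main} also holds for all nonzero $\vh\in\Z^m$ with $\max|h_i|\le p^{t/2}$. Indeed, cancelling a power of $p$ leaves a primitive vector and a modulus $p^{t'}$ with $t/2\le t'\le t$. If $N\le p^{t'}$, we apply~\eqref{eq:main} directly. Otherwise we cut the sum into pieces of length between $p^{t'}/2$ and $p^{t'}$. For each piece the parameter corresponding to $\Lambda$ is $\gg t\gg\Lambda$, unless $t$ is bounded, in which case the claim is trivial.

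The Erd\H os--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DT} states that, for every integer $H\ge1$,
\begin{equation}\label{eq:ETK}
D_m(L,N)\le\left(\frac32\right)^m\Biggl(\frac2{H+1}
+\sum_{0<\max|h_i|\le H}\frac{|S_{\vh}(L,N)|}{N\prod_i\max\{1,|h_i|\}}\Biggr).
\end{equation}
Take $H=\lfloor e^{\eta\Lambda}\rfloor$, with $\eta$ so small that $H\le p^{t/2}$. We get
$$
D_m(L,N)\ll(1+\Lambda)^me^{-\eta\Lambda}\ll e^{-\eta\Lambda/2},
$$
which completes the proof.

\subsection{Proof of Theorem~\ref{thm:dim}}

The upper bound is~\eqref{eq:main} in case (2), with $d_i=i$ and $w\le2m$.

For the lower bound, write $L=j+Tz_0$ with $0\le j<T$, and put $k=\lfloor m/2\rfloor$. The coefficients of $\varphi_j(z_0+z)$ are $\Z_p$-linear forms in $\vh\in\Z_p^m$. Let $\mathcal H$ be the common kernel of the coefficients of $1,z,\ldots,z^{k-1}$. It is a direct summand of $\Z_p^m$ of rank at least $m/2$. With $s=\lceil t/k\rceil$ we have
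$$
\sum_ih_iu_{n+i}\equiv0\pmod{p^t}
\qquad\text{if }\vh\in\mathcal H\text{ and }n\equiv L\pmod{Tp^s}.
$$

By orthogonality, the mean of each term of $S_{\vh}(L,N)$ over $\mathcal H$, with respect to Haar measure, is $0$ or $1$. So the mean of $S_{\vh}(L,N)$ is at least $N/(Tp^s)$. The imprimitive vectors of $\mathcal H$ form the subgroup $p\mathcal H$. Its measure is at most $p^{-m/2}$, which is at most $1/(2Tp^s)$ if $m\ge c\sqrt t$ and $c$ is large. Hence some primitive $\vh$ satisfies
$$
|S_{\vh}(L,N)|\ge\frac{N}{2Tp^s}\gg Ne^{-Ct/m}.
$$
Finally, we replace $\vh$ by an integer vector congruent to it modulo $p^t$.

\subsection{Proof of Theorem~\ref{thm:discr}}

For a nonempty set $J\subseteq\{0,\ldots,m-1\}$, let $D_J$ be the discrepancy of the projections of our points to the coordinates in $J$. Let $w_J$ be the value of $w$ when the $d_i$ are the elements of $J$. By~\eqref{eq:main}, and by~\eqref{eq:ETK} for the projected points with $H=\lfloor p^{t/2}\rfloor$,
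\begin{equation}\label{eq:DJ}
D_J\le(Ct)^{\#J}\left(e^{-\eta\Lambda}+e^{-\eta t/w_J}\right).
\end{equation}
Taking all the coordinates gives~\eqref{eq:D1}.

For~\eqref{eq:D2} we use the truncated inclusion--exclusion argument of~\cite{EGLNV}. Put
$$
\Xi=\min\{\Lambda,\sqrt t\},\qquad k=\left\lfloor\frac{\eta_1\Xi}{\log(2mt)}\right\rfloor,
$$
where $\eta_1>0$ is a small constant. We may assume that $k\ge6$. If $\#J\le k$, then $w_J\le k(1+\log_pm)\ll\sqrt t$, and so $t/w_J\gg\Xi$. By~\eqref{eq:DJ},
\begin{equation}\label{eq:sumJ}
\sum_{1\le\#J\le k}2^{\#J}D_J\le(Cmt)^ke^{-\eta\Xi}\ll e^{-k},
\end{equation}
provided that $\eta_1$ is small enough.

Consider a box $\prod_iI_i$ and put $\delta_i=1-|I_i|$. Let $E_J$ be the set of points of $[0,1)^m$ whose $i$-th coordinate is outside $I_i$ for every $i\in J$. It is a disjoint union of at most $2^{\#J}$ boxes that restrict only the coordinates in $J$. So its empirical measure differs from its volume by at most $2^{\#J}D_J$. For any probability measure $\lambda$, the Bonferroni inequalities give
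$$
\Biggl|\lambda\Bigl(\prod_iI_i\Bigr)-\sum_{\#J<k}(-1)^{\#J}\lambda(E_J)\Biggr|\le\sum_{\#J=k}\lambda(E_J).
$$

Suppose first that $\sum\delta_i\le k/6$. For Lebesgue measure the right side is at most $(k/6)^k/k!\le2^{-k}$. Applying the inequality to the empirical measure as well and using~\eqref{eq:sumJ}, we see that the two measures of the box differ by $O(2^{-k})$.

If $\sum\delta_i>k/6$, replace some of the $I_i$ by $[0,1)$ until the sum lies in $(k/6-1,k/6]$. The enlarged box has volume at most $e^{1-k/6}$. By the first case, its empirical measure is also $O(e^{-k/6})$. Both bounds pass to the original box. Thus $D_m(L,N)\ll e^{-k/6}$, which gives~\eqref{eq:D2}.

\subsection{Uniformity of the constants}\label{sec:unif}

Fix a nonlinear generator $(A/B,u_0)$ and a bound for the degrees. For Theorem~\ref{thm:all}, fix $m$ as well. We claim that for some $\beta$ the same $T$ and $K$ serve in Lemma~\ref{lem:zero} for all triples $(\widehat A,\widehat B,\widehat u_0)$ within the degree bound that are congruent to $(A,B,u_0)$ modulo $p^\beta$. The constants in the theorems can then also be taken the same.

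We keep $T$ and the affinoids $W$, $W'$ and $W^*$. As $A$ and $B$ have no common root, $B\circ f^n$ has no zero on $W^*$, so it is bounded away from zero there. By induction on $n$, each iterate of $\widehat f=\widehat A/\widehat B$ tends to the corresponding iterate of $f$ uniformly on $W^*$ as $\beta\to\infty$. Hence $\widehat\tau\to\tau$ in operator norm, by~\eqref{eq:Cauchy}, and $\widehat\xi\to\xi$.

For large $\beta$ we therefore retain the hypothesis of Lemma~\ref{lem:flow}, the bound~\eqref{eq:bounded}, the discs $\cB_j$ and $\cB_j^*$, and the values of $|\xi|_p$ on the annuli. The chosen zeros of $F-x$ are limits of zeros of $\widehat F-x$, counted with multiplicity, so we also retain the number $\gamma$. Lemma~\ref{lem:key} then applies with the same $\eps_0$. The proof of Lemma~\ref{lem:zero} uses nothing else, and the claim follows.

Consequently the constants are uniform on compact families of generators. One such family consists of the polynomials of degree at most $d$ that have period $p^t$ modulo every $p^t$ and are not congruent to an affine polynomial modulo $p^\beta$, with any initial value.

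\section{Comments}

Theorem~\ref{thm:dim} determines the order of the linear complexity of a connected generator modulo $p^t$. If $\vh$ is primitive and $\sum h_iu_{n+i}$ is constant modulo $p^t$, then $m\gg t$. In the other direction, the polynomial $(X^T-1)^t$ annihilates the sequence, because $\Phi_j\in\cR$. So the linear complexity has exact order $t$. Qualitative results in this direction are due to Anashin~\cite[Section~5]{An}.

We have not proved Theorems~\ref{thm:dim} and~\ref{thm:discr} for generators that are not connected. Connectedness enters only through~\eqref{eq:transfer}, and the proof works whenever the orbit lies in a single component of $\cE(f)$. When the orbit visits several components, one would need to know that a linear form in the iterates cannot be very small on just one of them.

The exponent $2/3$ in~\eqref{eq:range} comes from Lemma~\ref{lem:KF}, and we do not improve it. Nor does our method apply to a large prime modulus, so it leaves open the question in~\cite{MS1} on segments of length below $p^{1/2}$.

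\end{document}
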